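\documentclass[11pt, a4paper, prd]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Perturbations around de Sitter black holes and their boundary correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quasinormal frequencies have been matched with the poles of dS/CFT
correlators in a few exactly solvable geometries. We prove this
correspondence for all nonextremal Kerr-Newman-de Sitter black holes and
for static de Sitter black holes in four or more dimensions, with scalar
fields of any mass and charge. The Unruh correlator at the future boundary
is a $2\times2$ matrix whose poles are exactly the quasinormal frequencies
and their complex conjugates. In each multipole its determinant has no
zeros and equals the greybody factor times two Bose factors. For neutral
massive fields around static black holes we obtain from it a product
formula over the quasinormal spectrum.
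\end{abstract}

\maketitle

\section{Introduction}

A disturbed black hole rings at complex frequencies fixed by its mass,
charge and spin. These quasinormal modes (QNMs) are now measured in
gravitational wave signals. They also connect the two sides of a
holographic duality: for the BTZ black hole they coincide with the poles of
a retarded correlator in the boundary conformal field theory (CFT)
\cite{BSS}.

In de Sitter (dS) space the proposed dual theory lives on a spacelike
boundary \cite{Stro}. The review by Wang \cite{Wang}, following
\cite{AWLQ}, tests this proposal in the three-dimensional rotating dS
spacetime. There the two-point function of a scalar field is taken to the
boundary and Fourier transformed, and its poles are found at the
quasinormal frequencies. Similar comparisons have been made in
four-dimensional empty dS space, where four modes were reported to be
missing \cite{ACL}, in the rotating Nariai geometry \cite{AA}, and in
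warped dS$_3$ \cite{warp}. Each rests on a hypergeometric solution of the
wave equation. As far as we know, no such result has been obtained for a dS
black hole away from the Nariai limit, not even for Schwarzschild-dS.

In Anti-de Sitter (AdS) space a general theory exists. The two-sided
thermal correlator has poles at the QNMs and no zeros, so it is a product
over the spectrum \cite{FL,DIKZ}. A version for dS black holes was recently
found by enclosing the hole in a reflecting wall \cite{GMV}. It concerns
the modes of the cavity, which differ from those of the black hole, and it
does not reach the future boundary. Without the wall there are two
difficulties. The boundary lies beyond the region in which QNMs are
defined, and the two horizons generally have different temperatures and
angular velocities, so there is no thermal equilibrium.

We overcome both by keeping the two boundary operators, of weights $h_+$
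and $h_-$, together. Let $G(\omega)$ be their matrix of Wightman functions
in the Unruh state. In each multipole we will show that $G^{-1}$ is
holomorphic and that
\begin{equation}\label{main}
\det G={\cal T}\,n_c\,(1+n_b)
=\frac{\hbox{an exponential in }\omega}
{D(\omega)\,\overline{D(\bar\omega)}} .
\end{equation}
Here ${\cal T}$ is the greybody factor, $n_b$ and $n_c$ are the Bose
factors of the black hole and cosmological horizons, and the zeros of $D$
are the quasinormal frequencies. Thus every QNM is a pole, and the only
other poles are the complex conjugates. No expansion in the mass, spin or
charge is made.

We use three ideas from earlier work: Unruh's modes \cite{Unruh}, the
definition of QNMs by smoothness at the future horizons \cite{Vasy,HX}, and
the cancellation between thermal factors and the poles of horizon
solutions. The last is known for a single horizon, in AdS \cite{FL,DIKZ}
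and in the static patch of empty dS \cite{GL}. As in \cite{Wang}, the
boundary correlator is defined from the bulk two-point function, and no
independent construction of the CFT is assumed.

Section II treats the QNMs in the bulk. In Sec.~III we compute the boundary
correlator and derive (\ref{main}). Section IV sums over multipoles, and
Sec.~V gives the product formula and the ringing seen on the boundary.
Section VI contains our conclusions.

\section{Perturbations in dS black hole spacetimes}

We set the dS radius to one and consider a scalar field with real $\mu^2$
and charge $q$,
\begin{equation}
(\nabla-iq{\cal A})^2\Phi=\mu^2\Phi ,
\end{equation}
on two families of backgrounds. The first is static, with $d\ge3$:
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_{d-1}^2,\qquad
{\cal A}={\cal A}_t(r)\,dt .
\end{equation}
We assume that $f/r^2$ and ${\cal A}_t$ are real analytic on $[r_b,\infty)$
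and analytic in $1/r$ at infinity, with $f/r^2\to-1$. This includes the
Schwarzschild-dS and Reissner-Nordstr\"om-dS solutions. We put
\begin{equation}
\Delta=r^{d-1}f,\qquad K=r^{d-1}(\omega+q{\cal A}_t),\qquad
A=-\nabla^2_{S^{d-1}} .
\end{equation}
The second is the Kerr-Newman-dS family, with $d=3$:
\begin{equation}
ds^2=-\frac{\Delta}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\varphi\Big)^2
+\frac{\rho^2}{\Delta}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2
+\frac{\Delta_\theta\sin^2\theta}{\rho^2}
\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\varphi\Big)^2 .
\end{equation}
Here $\rho^2=r^2+a^2\cos^2\theta$, $\Delta_\theta=1+a^2\cos^2\theta$,
$\Xi=1+a^2$ and
${\cal A}=-Qr\rho^{-2}(dt-a\sin^2\theta\,d\varphi/\Xi)$. We fix the
azimuthal number $m$, and
\begin{gather}
\Delta=(r^2+a^2)(1-r^2)-2Mr+Q^2,\qquad K=(r^2+a^2)\omega-a\Xi m-qQr,\\
A(\omega)=-\frac1{\sin\theta}\partial_\theta
(\Delta_\theta\sin\theta\,\partial_\theta)
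+\frac{(a\omega\sin^2\theta-\Xi m)^2}{\Delta_\theta\sin^2\theta}
+\mu^2a^2\cos^2\theta .\label{ang}
\end{gather}
In both families we require that $\Delta$ has simple zeros at
$0<r_b<r_c$ and no other zero in $[r_b,\infty)$.

Write $\Phi=e^{-i\omega t}R(r)S$, where $S$ is regular on the sphere and
$AS=\lambda S$. The radial equation is then
\begin{equation}\label{rad}
(\Delta R')'+\Big(\frac{K^2}{\Delta}-U\Big)R=0,\qquad
U=\lambda r^{d-3}+\mu^2r^{d-1}.
\end{equation}
For the moment $\omega$ and $\lambda$ are independent complex variables.
The bracket $[R_1,R_2]=\Delta(R_1R_2'-R_2R_1')$ of two solutions does not
depend on $r$. We use the notation
\begin{equation}
F^*(\omega,\lambda)=\overline{F(\bar\omega,\bar\lambda)},\qquad
z=2+|\omega|,\qquad Z=z+|\lambda|^{1/2},
\end{equation}
and $F^\dagger=(F^*)^T$ for matrices. The constants $C$ and $N$ may change
from line to line.

For $j=b,c$ let $\kappa_j$ be the surface gravity, and define
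\begin{equation}
x=r-r_j,\qquad \gamma_j=|\Delta'(r_j)|,\qquad s_j=2K(r_j)/\gamma_j .
\end{equation}
With a corotating angle and a gauge regular at $r_j$, the time dependence
of the mode is $e^{-i\kappa_js_jt}$. As Kruskal coordinates we may take
$X_j=\mp|x|^{1/2}e^{-\kappa_jt}$ and $Y_j=|x|^{1/2}e^{\kappa_jt}$. We have
$X_j<0$ between the horizons, and $X_c>0$ in the expanding region $r>r_c$.
The future horizon is $X_j=0$ and the past horizon is $Y_j=0$. Since
\begin{equation}\label{kr}
e^{-i\kappa_js_jt}|x|^{-is_j/2}=Y_j^{-is_j},\qquad
e^{-i\kappa_js_jt}|x|^{is_j/2}=|X_j|^{is_j},
\end{equation}
the mode is smooth across the future horizon exactly when
$|x|^{is_j/2}R$ is smooth at $x=0$. We then call $R$ regular at $r_j$. A
QNM is a nonzero solution regular at both horizons, with $\lambda$ an
eigenvalue of $A(\omega)$. Unless some $is_j$ is an integer, this is the
usual condition of ingoing waves at $r_b$ and outgoing waves at $r_c$.

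We normalize the regular solutions as
\begin{equation}\label{uj}
u_j=|x|^{-is_j/2}\sum_{k\ge0}c_kx^k,\qquad c_0=\frac1{\Gamma(1-is_j)},
\end{equation}
and define, between the horizons,
\begin{equation}
D(\omega,\lambda)=[u_b,u_c].
\end{equation}

We first show that these functions are entire in $(\omega,\lambda)$. Near
$r_j$, Eq.~(\ref{rad}) reads $x^2R''+xp(x)R'+w(x)R=0$. Dropping the index
$j$, the Taylor coefficients satisfy $p_0=1$, $w_0=s^2/4$, and
$|p_k|\le C^k$, $|w_k|\le Z^2C^k$ for $k\ge1$. The recursion is
\begin{equation}\label{rec}
k(k-is)\,c_k=-\sum_{n<k}\big[(n-is/2)\,p_{k-n}+w_{k-n}\big]c_n .
\end{equation}
Hence $c_k$ is a polynomial in $(\omega,\lambda)$ divided by
$\Gamma(k+1-is)$, and is entire. On a circle where $|s|$ is half an odd
integer we have $|k-is|\ge1/2$, and induction gives
$|c_k|\le|c_0|(CZ^2)^k$. Now $s$ is a nonconstant affine function of
$\omega$, so Stirling's formula and the maximum principle give, for all
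$(\omega,\lambda)$,
\begin{equation}\label{ck}
|c_k|\le e^{Cz\ln z}(CZ^2)^k .
\end{equation}
The series therefore converges for $|x|\le1/(2CZ^2)$, locally uniformly in
the parameters, and $u_j$ is entire. From this distance to a fixed radius,
the system for $(R,xR'/Z)$ in the variable $\ln|x|$ has coefficients
$O(Z)$ on an interval of length $O(\ln Z)$. Gronwall's inequality yields
\begin{equation}\label{order}
|D|\le e^{CZ\ln Z}.
\end{equation}

Next we show that $D$ detects all QNMs, including those at integer $is_j$.
If $is_j$ is not a positive integer, then $u_j\ne0$. After multiplication
by $|x|^{is_j/2}$, any independent solution contains a noninteger power, a
negative power or a logarithm, so it is not regular. If $is_j=n\ge1$, then
$c_0=\dots=c_{n-1}=0$. The coefficient $c_n$ is a nonzero constant times
the right side of (\ref{rec}) at $k=n$, computed with $c_0=1$. This is the
quantity which decides whether the second Frobenius solution has a
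logarithm. If $c_n\ne0$ it does, and the regular solutions are again the
multiples of $u_j$. If $c_n=0$, then $u_j\equiv0$ and every solution is
regular at $r_j$. In that case $D=0$, and any nonzero solution regular at
the other horizon is regular at both. In all cases,
\begin{equation}\label{qnm}
D(\omega,\lambda)=0\iff
\hbox{Eq.~(\ref{rad}) has a nonzero solution regular at $r_b$ and $r_c$.}
\end{equation}
The multiplicity of a quasinormal frequency is its order as a zero of
$D(\omega,\lambda(\omega))$.

Finally, the leading term of (\ref{uj}) and the identity
$\Gamma(1+is)\Gamma(1-is)=\pi s/\sinh\pi s$ give
\begin{equation}\label{flux}
[u_j,u_j^*]=\frac{i}{\pi}\,\Delta'(r_j)\sinh\pi s_j .
\end{equation}
The signs of $\Delta'(r_b)$ and $\Delta'(r_c)$ are opposite. So for real
$(\omega,\lambda)$ with $s_bs_c>0$ the two solutions cannot be
proportional, and $D\neq0$. This covers all sufficiently large real
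$\omega$.

\section{Perturbations at the future boundary}

We now turn to the CFT side. The point $r=\infty$ is a regular singular
point of (\ref{rad}), with Frobenius solutions
\begin{equation}
e_\pm=r^{-h_\pm}(1+\dots),\qquad h_\pm=\frac d2\pm\nu,\qquad
\nu=\sqrt{d^2/4-\mu^2}.
\end{equation}
If $2\nu$ is an integer, $e_-$ may contain a multiple of $e_+\ln r$, and we
set its free coefficient of $r^{-h_+}$ to zero. For $\nu=0$ its leading
term is $r^{-d/2}\ln r$. All coefficients are polynomials in
$(\omega,\lambda)$, and $[e_-,e_+]$ equals $2\nu$, or $1$ if $\nu=0$. We
can thus choose fixed linear combinations $e_1,e_2$ which are real for real
parameters and satisfy $[e_1,e_2]=1$. The boundary operators are defined in
each mode by
\begin{equation}
\Phi=O_+e_++O_-e_-=O_1e_1+O_2e_2 .
\end{equation}

The induction used for (\ref{ck}) also applies to these series, whose
nonzero denominators $k(k\pm2\nu)$ do not depend on $(\omega,\lambda)$. It
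shows that the $e_i$ are entire in the parameters, and that they and their
derivatives are bounded by a power of $Z$ at $r=CZ^2$. For
$Z\le r\le CZ^2$ the equation has bounded coefficients in the variable
$\ln r$. Hence, for large $Z$,
\begin{equation}\label{ebound}
|e_i|+|e_i'|\le Z^N\qquad\hbox{at } r=Z .
\end{equation}

The Unruh state is the vacuum with respect to the affine parameters $X_j$
on the two complete past horizons $Y_j=0$. For a real field it has been
constructed as a Hadamard state on Schwarzschild-dS \cite{BJ},
Reissner-Nordstr\"om-dS \cite{HWZ}, and slowly rotating Kerr-dS with small
cosmological constant \cite{Klein}. Its positive frequency modes are
labelled by $j$, by the angular harmonic and by all real $\omega$. Such a
mode equals $(-X_j+i0)^{is_j}S$ on $Y_j=0$ and has no data on the other
past horizon \cite{Unruh}. Its amplitude is $1$ for $X_j<0$ and
$e^{-\pi s_j}$ for $X_j>0$. The two halves contribute with opposite signs
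to the Klein-Gordon norm, which is
$2\pi\gamma_js_j(1-e^{-2\pi s_j})\delta(\omega-\omega')$. Here $S$ has unit
norm, with measure $\sin\theta\,d\theta\,d\varphi/\Xi$ in the rotating
case. The Wightman function is therefore
\begin{equation}\label{sum}
\langle\Phi\,\Phi'^\dagger\rangle=\sum_S\int\frac{d\omega}{2\pi}\,
e^{-i\omega(t-t')}S\,\overline{S'}\sum_{j=b,c}
\frac{R_j(r)\overline{R_j(r')}}{\gamma_js_j(1-e^{-2\pi s_j})},
\end{equation}
where primes refer to the second point. For $r,r'>r_c$ we write the sum
over $j$ as $\sum_{i,k}e_i(r)G_{ik}e_k(r')$. Then
$G_{ik}(\omega,\lambda)$ is the Fourier transform of
$\langle O_iO_k^\dagger\rangle$.

We take (\ref{sum}) as the definition of the correlator for all parameters.
If the field has growing modes, this stationary sum omits them and loses
its interpretation as a state of the whole spacetime. Our statements about
$G$ do not use stability. For Kerr-dS with cosmological constant $\Lambda$,
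mode stability has recently been proved in the full subextremal range for
$0\le\mu^2\le\sqrt2\,\Lambda$ \cite{Hintz}.

Let us evaluate the sum. Between the horizons, (\ref{kr}) shows that
$R_b=N_bu_c$ and $R_c=N_cu_b$, where $N_j$ makes the coefficient of
$|x|^{is_j/2}$ at $r_j$ equal to one. In the basis $u_b^*,u_b$, the
coefficient of $u_b^*$ in $u_c$ is $D/[u_b,u_b^*]$. The same holds, up to a
sign, with $b$ and $c$ exchanged. From (\ref{uj}) and (\ref{flux}) we find
\begin{equation}\label{Nj}
|N_j|^2=\frac{\gamma_j^2s_j\sinh\pi s_j}{\pi|D|^2},\qquad
\frac{|N_j|^2}{\gamma_js_j(1-e^{-2\pi s_j})}
=\frac{\gamma_je^{\pi s_j}}{2\pi|D|^2}.
\end{equation}
The thermal denominator cancels at each horizon separately. This is why
equilibrium between the horizons is not needed.

On crossing to $r>r_c$, the part of $R_j$ proportional to $u_c$ keeps its
coefficient, while the part proportional to $u_c^*$ gains the factor
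$e^{-\pi s_c}$. Let $\tilde R$ denote the analytic continuation of a
solution along a small semicircle below $r_c$, on which $\arg(r_c-r)$ goes
from $0$ to $\pi$. This continuation multiplies the two parts by
$e^{\pi s_c/2}$ and $e^{-\pi s_c/2}$. Both modes are thus given in the
expanding region by $e^{-\pi s_c/2}\tilde R_j$.

Let $v_j$ be the column of coefficients of $\tilde u_j$ in the basis
$e_1,e_2$, and put
\begin{equation}
B=(v_b,v_c),\qquad
W={\rm diag}\big(\gamma_c,\ \gamma_be^{\pi(s_b-s_c)}\big).
\end{equation}
The matrix $B$ is entire. Analytic continuation preserves the bracket, so
\begin{equation}\label{detB}
\det B=[\tilde u_b,\tilde u_c]=D .
\end{equation}
Inserting (\ref{Nj}) in (\ref{sum}), we obtain
\begin{equation}\label{G}
G=\frac{B\,W\,B^\dagger}{2\pi DD^*}
=\frac{\gamma_c\,v_bv_b^\dagger
+\gamma_be^{\pi(s_b-s_c)}\,v_cv_c^\dagger}{2\pi DD^*}.
\end{equation}
This continues $G$ meromorphically to all $(\omega,\lambda)$. Its
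consequences are as follows.

(a) {\it The inverse correlator is entire, and $\det G$ has no zeros.}
Indeed, (\ref{detB}) gives $B^{-1}={\rm adj}\,B/D$, so that
\begin{equation}\label{H}
H\equiv G^{-1}=2\pi\,({\rm adj}\,B)^\dagger\,W^{-1}\,{\rm adj}\,B,\qquad
\det G=\frac{\gamma_b\gamma_c\,e^{\pi(s_b-s_c)}}{4\pi^2DD^*}.
\end{equation}

(b) {\it In each multipole, $\omega_0$ is a pole of $G$ if and only if
$\omega_0$ or $\bar\omega_0$ is a quasinormal frequency. The order of the
pole of $\det G$ is the sum of their multiplicities.} To see this, set
$\lambda=\lambda(\omega)$. Where $DD^*\ne0$, the matrix $G=H^{-1}$ is
holomorphic. Where $DD^*=0$, the matrix $H$ is singular, and $GH=1$
prevents $G$ from staying bounded. The claim follows from (\ref{qnm}) and
(\ref{H}). In particular, the Matsubara frequencies, at which $is_j$ is an
integer, give no additional poles. For rotating holes the multipole at
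$\bar\omega_0$ is the one with eigenvalue $\bar\lambda$. The branch points
of $\lambda(\omega)$ are treated in Sec.~IV, where we also check that
$DD^*$ cannot vanish along a whole branch.

(c) {\it If $D=0$ and $D^*\ne0$, the solutions of $Hv=0$ are exactly the
boundary data of the QNMs.} Here $({\rm adj}\,B)^\dagger$ is invertible, so
$\ker H=\ker{\rm adj}\,B$. If $B$ has rank one, this kernel is the range of
$B$. It is spanned by the data of any nonzero $u_j$, which is the QNM. If
$B=0$, the kernel is $\mathbb C^2$ and every solution is a QNM. In both
cases the smooth extension of a QNM through the future cosmological horizon
is a multiple of $\tilde R$.

(d) {\it For real frequencies $\det G={\cal T}n_c(1+n_b)$, where
$n_j=(e^{2\pi s_j}-1)^{-1}$.} The greybody factor is the ratio of the flux
of $R_b$ through $r_c$ to the flux emitted at $r_b$. By (\ref{flux}) and
(\ref{Nj}),
\begin{equation}\label{T}
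{\cal T}=\frac{|N_b|^2\gamma_c\sinh\pi s_c}{\pi\gamma_bs_b}
=\frac{\gamma_b\gamma_c\sinh\pi s_b\,\sinh\pi s_c}{\pi^2|D|^2}.
\end{equation}
Comparison with (\ref{H}) proves (\ref{main}). In the superradiant range
both ${\cal T}$ and $n_c(1+n_b)$ are negative.

The choice of correlator matters. Since $[e_1,e_2]=1$ and $r$ is a time
coordinate near the boundary, $O_1$ and $O_2$ are canonically conjugate.
Their commutator is a constant matrix and carries no information on the
QNMs. For the same reason the symmetrized function used in \cite{Wang}
differs from $2G$ by a constant, and has the poles described in (b).

As a check, let us remove the black hole and take $f=1-r^2$, $q=0$ and
$0<\nu<1$. Only the first term of (\ref{G}) is present, with $u_b$ replaced
by the solution regular at the origin,
\begin{equation}
r^\ell(1-r^2)^{-i\omega/2}\,
\frac{{}_2F_1(\alpha_+,\alpha_-;\ell+d/2;r^2)}{\Gamma(\ell+d/2)},\qquad
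\alpha_\pm=\frac{\ell+h_\pm-i\omega}{2}.
\end{equation}
For real $\omega$ the connection formulas give
$|D|=2/|\Gamma(\alpha_+)\Gamma(\alpha_-)|$, and the coefficients of $e_\pm$
have modulus $|\Gamma(\mp\nu)|/|\Gamma(\alpha_\mp)|^2$. With $\gamma_c=2$
we get
\begin{equation}\label{pure}
\langle O_\pm O_\pm^\dagger\rangle=\frac{\Gamma(\mp\nu)^2}{4\pi}\,
\frac{\Gamma(\alpha_\pm)\Gamma(\alpha_\pm^*)}
{\Gamma(\alpha_\mp)\Gamma(\alpha_\mp^*)} .
\end{equation}
At large $\omega$ this approaches the Bunch-Davies spectrum
$\Gamma(\mp\nu)^2(\omega/2)^{\pm2\nu}/4\pi$. Its poles are
$\omega=-i(2n+\ell+h_\pm)$ and their conjugates. The calculation also holds
for $d=2$, $\ell=|m|$, where these are the frequencies of \cite{Wang} for
empty dS$_3$ whose modes are regular at the origin.

Each weight in (\ref{pure}) sees only half of the spectrum, so an exact
statement has in general to involve both. One linear combination of them is
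enough, however. The leading Laurent coefficient of $G$ at a pole is a
nonzero matrix $L$, and $\sum t_iL_{ik}\bar t_k$ vanishes only on a set of
measure zero in $\mathbb C^2$. There are countably many poles. Hence for
almost every $(t_1,t_2)$ the correlator of the single operator
$t_1O_1+t_2O_2$ has all of them.

\section{Perturbations with arbitrary angular dependence}

For a rotating hole the angular harmonics depend on $\omega$ and have
branch points, so a fixed function on the sphere involves infinitely many
of them. We must therefore study the full correlator
\begin{equation}\label{full}
{\bf G}(\omega)=\sum_\ell
G\big(\omega,\lambda_\ell(\omega)\big)\otimes P_\ell(\omega),
\end{equation}
where $P_\ell$ are the spectral projections of $A(\omega)$. In the rotating
case $m$ is still fixed.

To control the sum we need the following estimate. If $\omega$ and
${\rm Im}\,\lambda$ stay in bounded sets and ${\rm Re}\,\lambda$ is large
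enough, then
\begin{equation}\label{large}
DD^*\ne0,\qquad \|G(\omega,\lambda)\|\le|\lambda|^N .
\end{equation}
We prove it by following $u_j/D$ from the horizons to the boundary. Put
$\sigma=|\lambda|$, so that $\lambda=\sigma+O(1)$.

Near $r_j$, on the side between the horizons, set $|x|=\epsilon_j\xi$ with
$\epsilon_j=\gamma_jr_j^{3-d}/\sigma$. As $\sigma\to\infty$ the equation
tends to $(\xi\partial_\xi)^2R+(s_j^2/4-\xi)R=0$, and
\begin{equation}\label{bessel}
\epsilon_j^{is_j/2}u_j\to
\sum_k\frac{\xi^{k-is_j/2}}{k!\,\Gamma(k+1-is_j)}=I_{-is_j}(2\sqrt\xi).
\end{equation}
The convergence includes the derivative and is uniform in $\omega$. For
small $\xi>0$ it follows term by term from (\ref{rec}) and (\ref{ck}). It
extends to any fixed $\xi$ by continuous dependence on the coefficients.

For bounded order, $I_{-is}(2\sqrt\xi)$ is nonzero at large $\xi$, and
$\xi\partial_\xi\ln I_{-is}(2\sqrt\xi)=\sqrt\xi+O(1)$. Fix a large $\xi_0$,
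and let $r_1$ and $r_2$ be the points with $\xi=\xi_0$ near $r_b$ and
$r_c$. Write $y_j=\Delta u_j'/u_j$. For large $\sigma$,
Eq.~(\ref{bessel}) gives
\begin{equation}
{\rm Re}\,y_b(r_1)>0,\quad {\rm Re}\,y_c(r_2)\le-1,\quad
|y_c(r_2)|\le C,\quad |u_b(r_1)|,\,|u_c(r_2)|\ge\sigma^{-N}.
\end{equation}
On $[r_1,r_2]$ we have $\sigma\Delta\ge\xi_0/C$, with $C$ independent of
$\xi_0$. So ${\rm Re}(U-K^2/\Delta)>0$ there if $\xi_0$ is large enough,
and
\begin{equation}
\big({\rm Re}\,\Delta u_b'\bar u_b\big)'
=\Delta|u_b'|^2+{\rm Re}(U-K^2/\Delta)\,|u_b|^2\ge0 .
\end{equation}
It follows that $|u_b|$ increases on this interval and that
${\rm Re}\,y_b(r_2)>0$. At $r_2$ we then have
\begin{equation}
D=u_bu_c(y_c-y_b),\qquad |y_c-y_b|\ge1,\qquad |y_j|\le C|y_c-y_b| .
\end{equation}
Thus $D\ne0$, and $u_j/D$ and $\Delta u_j'/D$ are bounded at $r_2$ by a
power of $\sigma$.

On the semicircle of radius $r_c-r_2$ the equation has bounded coefficients
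in the variable $\ln x$. The same bounds therefore hold for $\tilde u_j/D$
at $r=2r_c-r_2$. Beyond this point define
\begin{equation}
\eta=|\Delta|r^{d-3},\qquad J=U-\frac{K^2}{\Delta}-\sigma r^{d-3},\qquad
E=|\Delta R'|^2+\sigma\eta|R|^2 .
\end{equation}
Equation (\ref{rad}) gives
$E'=2\,{\rm Re}(JR\,\Delta\bar R')+\sigma\eta'|R|^2$, and so
\begin{equation}
|E'|\le\Big(\frac{|J|}{\sqrt{\sigma\eta}}+\frac{|\eta'|}{\eta}\Big)E
\le\frac{CE}{r-r_c},\qquad 2r_c-r_2\le r\le Z .
\end{equation}
For the second inequality, note that $|J|/\sqrt{\sigma\eta}$ is
$O(\sigma^{-1/2}x^{-3/2})$ near $r_c$, where $x\ge1/(C\sigma)$. It is
$O(\sigma^{-1/2})$ at large $r$, where $r\le C\sqrt\sigma$. Hence $E$ grows
at most by a power of $\sigma$. Taking brackets with $e_i$ at $r=Z$ and
using (\ref{ebound}), we find $\|B/D\|\le\sigma^N$. The same argument at
$(\bar\omega,\bar\lambda)$ bounds $B^\dagger/D^*$, which proves
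(\ref{large}).

Now consider the angular operator (\ref{ang}). Put
$\vartheta=k_0\int_0^\theta d\theta/\sqrt{\Delta_\theta}$, with $k_0$
chosen so that $\vartheta$ runs from $0$ to $\pi$. Then
$\sqrt{\Delta_\theta}\sin\theta=(\Xi/k_0)\,g(\vartheta)\sin\vartheta$,
where $g$ is smooth, positive, even about both poles and equal to one
there. Substitution gives
\begin{equation}
g^{1/2}A(\omega)\,g^{-1/2}=-k_0^2\nabla^2_{S^2}+V_\omega(\vartheta),
\end{equation}
with $V_\omega$ smooth on the sphere and polynomial in $\omega$. This
transformation is unitary up to a constant.

Take a large disc in the $\omega$ plane, on which $|V_\omega|\le V_0$. The
gaps between the numbers $k_0^2\ell(\ell+1)$ grow without bound. For $\ell$
above some $\ell_0$, the Neumann series for the resolvent converges on the
circle of radius $2V_0+1$ about $k_0^2\ell(\ell+1)$. This circle encloses
one simple eigenvalue $\lambda_\ell(\omega)$. The eigenvalue and its
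projection are holomorphic on the disc, and $\|P_\ell\|\le2$. The finitely
many remaining eigenvalues lie inside a fixed contour ${\cal C}$, and their
total projection $P_{\rm low}(\omega)$ is holomorphic. For static holes the
eigenvalues $\ell(\ell+d-2)$ and their orthogonal projections are constant,
so the same splitting is immediate.

Increase $\ell_0$ until (\ref{large}) applies. For a smooth
$\mathbb C^2$-valued function $\chi$ on the sphere and any $n$,
\begin{equation}
\|P_\ell\chi\|\le2|\lambda_\ell|^{-n}\|A(\omega)^n\chi\| .
\end{equation}
The terms of ${\bf G}\chi$ with $\ell>\ell_0$ therefore converge uniformly
in $L^2$ to a holomorphic function. These multipoles have no QNMs in the
disc.

The remaining terms are ${\bf H}^{-1}P_{\rm low}$, where
\begin{equation}
{\bf H}(\omega)=\frac1{2\pi i}\oint_{\cal C}
H(\omega,\lambda)\otimes\big(\lambda-A(\omega)\big)^{-1}d\lambda
\end{equation}
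acts on $\mathbb C^2\otimes{\rm Ran}\,P_{\rm low}$. Because $H$ is entire,
${\bf H}$ is a holomorphic finite matrix in any local holomorphic basis,
even where eigenvalues collide. Bringing $A(\omega)$ to triangular form, we
get
\begin{equation}\label{detlow}
\det{\bf H}=\prod_\lambda
\frac{4\pi^2e^{\pi(s_c-s_b)}}{\gamma_b\gamma_c}\,
D(\omega,\lambda)D^*(\omega,\lambda).
\end{equation}
The product runs over the eigenvalues inside ${\cal C}$, with algebraic
multiplicity. It is not identically zero, since a large disc contains real
points with $s_bs_c>0$. As in (b), ${\bf H}^{-1}$ has a pole exactly where
(\ref{detlow}) vanishes. Its leading coefficient cannot annihilate all
smooth $\chi$, since these are dense. Finally, the spectrum of
$A(\bar\omega)$ is the complex conjugate of that of $A(\omega)$. The disc
was arbitrary, and we have reached the main result:

(e) {\it For every black hole of Sec.~II and every mass and charge of the
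field, ${\bf G}(\omega)$, acting on smooth functions, is single valued and
meromorphic in the whole complex plane. Its poles are exactly the
quasinormal frequencies and their complex conjugates.}

\section{Perturbations around static black holes}

More can be said for a static hole with $q=0$ and $\mu^2>0$. We fix $\ell$
and write $\beta_j=2\pi/\kappa_j$. Now $s_j=\omega/\kappa_j$ and
$D^*(\omega)=D(-\omega)$. Let $\omega_n$ be the zeros of $D$, repeated
according to multiplicity.

All $\omega_n$ lie in the lower half plane. Real $\omega\ne0$ were excluded
after (\ref{flux}). For a QNM with ${\rm Im}\,\omega>0$ or $\omega=0$,
integration by parts has no boundary terms and gives
\begin{equation}
\int_{r_b}^{r_c}\big(\Delta|R'|^2+U|R|^2\big)dr
=\int_{r_b}^{r_c}\frac{\omega^2r^{2d-2}}{\Delta}|R|^2dr .
\end{equation}
This would force $\omega^2>0$, a contradiction.

We also need the behavior as $|{\rm Re}\,\omega|\to\infty$ in a strip
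$|{\rm Im}\,\omega|\le\tau$. With $dr_*=dr/f$, the function
$\psi=r^{(d-1)/2}R$ obeys
\begin{equation}
\frac{d^2\psi}{dr_*^2}+(\omega^2-V)\psi=0,\qquad
V=f\Big[\frac{\lambda}{r^2}+\mu^2+\frac{(d-1)f'}{2r}
+\frac{(d-1)(d-3)f}{4r^2}\Big].
\end{equation}
Near $r_j$ there is an analytic coordinate $\zeta$ with
$|\zeta|=e^{f'(r_j)r_*}$, and $V=\sum_{k\ge1}V_k\zeta^k$. The regular
solution $\psi_j=|\zeta|^{-is_j/2}\sum a_k\zeta^k$ with $a_0=1$ satisfies
\begin{equation}
4\kappa_j^2\,k(k-is_j)\,a_k=\sum_{n<k}V_{k-n}a_n .
\end{equation}
Since $|k-is_j|\ge|{\rm Re}\,s_j|$, induction gives
$|a_k|\le C^k/|\omega|$ for $k\ge1$. Therefore
\begin{equation}\label{jost}
\psi_b=e^{-i\omega r_*}\big(1+O(\omega^{-1})\big),\qquad
\psi_c=e^{i\omega r_*}\big(1+O(\omega^{-1})\big),
\end{equation}
with the corresponding estimates for first derivatives. These hold in fixed
neighborhoods of the respective horizons, and variation of constants
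extends them over any bounded interval of $r_*$. The Wronskian of $\psi_b$
and $\psi_c$ is $2i\omega(1+O(\omega^{-1}))$. So the strip contains only
finitely many $\omega_n$, and ${\cal T}\to1$ on the real axis.

In the strip, $\psi_j$ equals $\Gamma(1-is_j)r^{(d-1)/2}u_j$ up to a factor
bounded above and below. Put
${\cal E}=e^{\pi(|{\rm Re}\,s_b|+|{\rm Re}\,s_c|)/2}$. Stirling's formula
gives $|D|\ge{\cal E}|\omega|^{-N}$. By (\ref{jost}), $\psi_b$ is a
combination of $\psi_c$ and $\psi_c^*$ with bounded coefficients, and
continuation past $r_c$ multiplies these by $e^{\pm\pi s_c/2}$. At a fixed
$r_0>r_c$, the solutions
\begin{equation}
\tilde u_b,\qquad e^{\pi(s_b-s_c)/2}\tilde u_c=e^{\pi s_b/2}u_c
\end{equation}
and their derivatives are thus bounded by ${\cal E}|\omega|^N$.

Between $r_0$ and $r=Z$ the range of $r_*$ is bounded. Since $V/f$ is
bounded, so is $|\omega|^{-1}\int|V\,dr_*|$. By variation of constants, the
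norm of $(\psi,\omega^{-1}d\psi/dr_*)$ changes there by a bounded factor.
Equations (\ref{ebound}) and (\ref{G}) now give
\begin{equation}\label{strip}
\|G(\omega)\|\le|\omega|^N,\qquad |{\rm Im}\,\omega|\le\tau,\quad
|{\rm Re}\,\omega|\ \hbox{large}.
\end{equation}
Two further results follow.

(f) {\it The determinant is a product over the quasinormal spectrum,}
\begin{equation}\label{prod}
\det G(\omega)=\frac{C_\ell\,e^{(\beta_b-\beta_c)\omega/2}}{\Pi(\omega)},
\qquad \Pi(\omega)=\prod_n\Big(1-\frac{\omega^2}{\omega_n^2}\Big),
\end{equation}
{\it and the spectrum fixes the constant through}
\begin{equation}\label{const}
\beta_b+\beta_c=\lim_{\omega\to+\infty}\frac{2\ln\Pi(\omega)}{\omega},
\qquad
C_\ell=\lim_{\omega\to+\infty}
e^{-(\beta_b+\beta_c)\omega/2}\,\Pi(\omega).
\end{equation}
Indeed, by (\ref{order}), $D(\omega)D(-\omega)$ is an entire function of
$\omega^2$ of order at most $1/2$. It is nonzero at the origin, and its
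zeros are the $\omega_n^2$. Hadamard's theorem shows that it equals
$D(0)^2\Pi(\omega)$, and (\ref{H}) becomes (\ref{prod}). By (d) and
${\cal T}\to1$ we have $e^{\beta_c\omega}\det G\to1$ as
$\omega\to+\infty$, which gives (\ref{const}). In particular, every
multipole has infinitely many QNMs, and they alone determine
$\det G(\omega)\det G(-\omega)$. This is the counterpart at the future
boundary of the AdS product formula of \cite{DIKZ}.

(g) {\it The boundary correlator rings at the quasinormal frequencies.} Let
$\hat\chi$ be the Fourier transform of a smooth compactly supported
function of $t$. Choose $\tau>0$ so that no $\omega_n$ has imaginary part
$-\tau$. Then, as $t\to+\infty$,
\begin{equation}
\int\frac{d\omega}{2\pi}\,e^{-i\omega t}\hat\chi\,G
=-i\sum_{{\rm Im}\,\omega_n>-\tau}
\mathop{\rm Res}_{\omega=\omega_n}\big[e^{-i\omega t}\hat\chi\,G\big]
+O(e^{-\tau t}),
\end{equation}
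where the finite sum runs over distinct poles. To prove this, move the
contour to ${\rm Im}\,\omega=-\tau$. This is allowed by (\ref{strip}),
since $\hat\chi$ decreases faster than any power in the strip. By (b),
every $\omega_n$ in the sum with $\hat\chi(\omega_n)\ne0$ gives a nonzero
term. On the boundary $t$ is a spatial coordinate, so the ringdown appears
there as a damped oscillation with distance.

\section{Conclusions and outlooks}

The agreement between quasinormal frequencies and boundary poles, found in
\cite{Wang,AWLQ} by explicit solution in three dimensions, holds exactly
for rotating and charged dS black holes in four dimensions and for static
ones in all higher dimensions. It has two causes. The thermal denominator
of the Unruh state cancels at each horizon separately. The Wronskian which
defines the QNMs is then carried unchanged past the cosmological horizon,
where it becomes the determinant of the boundary data.

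Results (a)--(d) use only the singularity structure of (\ref{rad}), and
they persist if $\mu^2$ is replaced by a real function analytic on
$[r_b,\infty]$. On four-dimensional Schwarzschild-dS, the choices
$2-2M/r^3$ and $2-8M/r^3$ give the electromagnetic and Regge-Wheeler
potentials. These results therefore also cover the two master fields,
quantized as canonical scalars.

Several questions remain. We have excluded cancellations for the matrix and
for almost every combination of $O_+$ and $O_-$, but we have not determined
which poles, if any, an operator of definite weight misses when a black
hole is present. Extremal horizons and backgrounds where the wave equation
does not separate require other methods. Finally, a dual theory which
reproduces these correlators must satisfy (\ref{main}), and it would be
interesting to derive this relation from the boundary alone.

\end{document}
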